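# A SHORT PROOF OF HANSEN'S THEOREM ON THE MAXIMUM OF A REFLECTED RANDOM WALK

Claude

*Autonomous unpublished manuscript*

Hansen found the exact tail asymptotics for the global maximum of a light-tailed random walk reflected at a general barrier. We prove his theorem, with the same assumptions and the same constant, by cutting the path at a fixed time. Doob's inequality controls the barrier after the cut, and what remains is the maximum of an ordinary random walk with an independent starting point. We also prove that Hansen's finiteness criterion is necessary, and that it is equivalent to the convergence of an explicit series.

**1. Introduction.** Under Cramér's condition, the maximum of a random walk with negative drift has an exponential tail. This is the Cramér–Lundberg estimate of ruin theory and queueing; see [2], Section XIII.5. Motivated by the scoring of RNA structures, Hansen [6] studied what happens when the walk is reflected at a time-dependent barrier. His main result, Theorem 2.3 of [6], says that under an integrability condition the barrier only multiplies the tail, asymptotically, by a constant, which he identifies.

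The proof in [6] changes measure at the first passage of the reflected process over a high level $u$. It must then show that the overshoot is asymptotically independent of the total push received from the barrier. This takes a conditional limit theorem, Lemma 3.1 of [6], which is proved by restarting the process at level $u/2$ and which belongs with nonlinear renewal theory. Later work treats Lévy processes [7] and their passage times [8]. For the related model of a walk with stationary perturbations, Araman and Glynn [1] also analyze the overshoot, by renewal equations and coupling.

The proof below uses no passage time or overshoot of the reflected process. We cut at a deterministic time $N$, where past and future are exactly independent, and let first $u$ and then $N$ tend to infinity. The ingredients are standard. Averaging a tail estimate over an independent shift is Breiman's argument [3], which also gives a lower bound in [1], Proposition 5. Truncating and bounding a remainder is familiar from the study of tails of random series, as in [9]. The observation that makes them suffice here is that Doob's inequality bounds the remainder by a quantity which vanishes under Hansen's hypothesis.

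Let $X_1,X_2,\ldots$ be i.i.d. real variables, with partial sums $S_n$, $S_0=0$, and natural filtration $(\mathcal F_n)$. A barrier is any function $g:\{0,1,\ldots\}\to(-\infty,0]$ with $g(0)=0$. The reflected walk is given by $W_0=0$ and

$$W_n=\max\{W_{n-1}+X_n,\,g(n)\},\qquad n\ge1.$$

By induction,

$$W_n=S_n+D_n,\qquad D_n=\max_{0\le k\le n}\{g(k)-S_k\}. \tag{1}$$

Its global maximum is therefore a supremum over pairs of times:

$$\mathcal M^g=\sup_{n\ge0}W_n=\sup_{0\le k\le n<\infty}\{g(k)+S_n-S_k\}. \tag{2}$$

**2. Results.** We keep the assumptions of [6]. The function $\phi(t)=\mathbb E(e^{tX_1})$ is finite on an open interval $(a,b)$ containing $0$, it tends to infinity as $t\uparrow b$, and $\mathbb E(X_1)<0$. By strict convexity there is a unique $\theta\in(0,b)$ with $\phi(\theta)=1$, denoted $\theta^*$ in [6]. Moreover, $\phi<1$ on $(0,\theta)$ and $\phi'(\theta)>0$.

We work on the canonical sequence space. Let $\mathbb P^*$ be the measure under which the $X_n$ are i.i.d. with law $e^{\theta x}\,\mathbb P(X_1\in dx)$. For nonnegative $\mathcal F_n$-measurable $Y$,

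$$\mathbb E^*(Y)=\mathbb E(e^{\theta S_n}Y). \tag{3}$$

Since $\mathbb E^*(X_1)=\phi'(\theta)>0$, we have $S_n\to\infty$ $\mathbb P^*$-a.s. Put

$$D=\sup_{k\ge0}\{g(k)-S_k\},\qquad K=\mathbb E^*(e^{\theta D})\in[1,\infty].$$

THEOREM 2.1 (Hansen). *For every $u$,*

$$e^{\theta u}\,\mathbb P(\mathcal M^g>u)\le K\le\sum_{k=0}^\infty e^{\theta g(k)}.$$

REMARK 2.2. In particular, $K<\infty$ implies that $\mathcal M^g<\infty$ a.s. Theorem 2.1 of [6] also asserts the converse. The argument printed there shows that $\mathbb P(\mathcal M^g=\infty)>0$ forces $K=\infty$, which is the first implication again. We prove the converse in Theorem 2.4.

Let $H$ be the first strictly positive value of $(S_n)$. Let $B$ have density $\mathbb P^*(H>x)/\mathbb E^*(H)$, $x>0$, under $\mathbb P^*$, and put

$$C=\mathbb E^*(e^{-\theta B})>0.$$

The main theorem is the following.

THEOREM 2.3 (Hansen). *If $K<\infty$ and $X_1$ is nonarithmetic, then*

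$$\lim_{u\to\infty}e^{\theta u}\,\mathbb P(\mathcal M^g>u)=KC=\mathbb E^*(e^{\theta D})\,\mathbb E^*(e^{-\theta B}).$$

The next result is not used in the proof of Theorem 2.3. It shows that the hypothesis $K<\infty$ covers every barrier for which the maximum is finite.

THEOREM 2.4. *If $\sum_k e^{\theta g(k)}=\infty$, then $\mathcal M^g=\infty$ $\mathbb P$-a.s. Consequently,*

$$\mathbb P(\mathcal M^g<\infty)=1\iff K<\infty\iff\sum_{k=0}^\infty e^{\theta g(k)}<\infty.$$

No monotonicity of $g$ is required. For an integral test of the same kind for reflected fractional Brownian motion, see [4].

EXAMPLE 2.5. For $g(n)=-\rho\log n$, $n\ge1$, the maximum is a.s. finite if $\rho>1/\theta$ and a.s. infinite if $0<\rho\le1/\theta$. The critical value $\rho=1/\theta$ is not decided in Example 2.7 of [6].

**3. Proofs.** We first recall the classical facts about the walk without a barrier. Write

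$$M_N=\sup_{n\ge N}(S_n-S_N),\qquad h(x)=e^{\theta x}\,\mathbb P(M_0>x),\quad x\in\mathbb R.$$

The variable $M_N$ is independent of $\mathcal F_N$ and has the law of $M_0$. Lundberg's inequality states that

$$h(x)\le1\quad\text{for all }x\in\mathbb R, \tag{4}$$

and the Cramér–Lundberg estimate states that, for nonarithmetic $X_1$,

$$h(x)\to C\quad\text{as }x\to\infty. \tag{5}$$

If $X_1$ is arithmetic with span $\delta$, then $h$ has a limit $C_\delta>0$ along the multiples of $\delta$. See [2], Section XIII.5.

These facts assume nothing beyond what is used in [6]. Indeed, for $x\ge0$ and $\tau(x)=\inf\{n:S_n>x\}$, summing (3) over the values of $\tau(x)$ gives $h(x)=\mathbb E^*(e^{-\theta(S_{\tau(x)}-x)})$. This yields (4), which is trivial for $x<0$. It also yields (5), since $S_{\tau(x)}-x$ converges in law to $B$ by the renewal theorem ([2], Theorem VIII.2.1).

The following lemma bounds the effect of the barrier from time $N$ on.

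LEMMA 3.1. *For $N\ge0$, let*

$$R_N=\sup_{N\le k\le n<\infty}\{g(k)+S_n-S_k\},\qquad \varepsilon_N=\mathbb E^*\Big(\sup_{k\ge N}e^{\theta(g(k)-S_k)}\Big).$$

*Then $\mathbb P(R_N>u)\le\varepsilon_Ne^{-\theta u}$ for every $u$.*

PROOF. For $n\ge N$, put

$$Z_n=e^{\theta S_n}\max_{N\le k\le n}e^{\theta(g(k)-S_k)}.$$

This is a maximum of finitely many $\mathbb P$-integrable variables, and $Z_{n+1}\ge Z_ne^{\theta X_{n+1}}$. Hence $(Z_n)$ is a nonnegative $\mathbb P$-submartingale. Its supremum is $e^{\theta R_N}$, and $\mathbb E(Z_n)\le\varepsilon_N$ by (3). Doob's maximal inequality gives the claim. $\square$

PROOF OF THEOREM 2.1. The first inequality is the lemma with $N=0$. For the second, use $e^{\theta D}\le\sum_ke^{\theta(g(k)-S_k)}$ and $\mathbb E^*(e^{-\theta S_k})=1$. $\square$

PROOF OF THEOREM 2.3. By (1), (3) and monotone convergence,

$$K_n:=\mathbb E(e^{\theta W_n})=\mathbb E^*(e^{\theta D_n})\uparrow K<\infty.$$

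Fix $N$. Each pair $k\le n$ in (2) satisfies $n\le N$, or $k\le N\le n$, or $N\le k$. Taking the supremum over each class gives

$$\mathcal M^g=\max\Big\{\max_{n\le N}W_n,\ \ W_N+M_N,\ \ R_N\Big\}.$$

By the union bound and Lemma 3.1,

$$0\le\mathbb P(\mathcal M^g>u)-\mathbb P(W_N+M_N>u)\le\sum_{n=0}^N\mathbb P(W_n>u)+\varepsilon_Ne^{-\theta u}. \tag{6}$$

Multiply by $e^{\theta u}$ and let $u\to\infty$. The finite sum disappears, because

$$e^{\theta u}\,\mathbb P(W_n>u)\le\mathbb E(e^{\theta W_n};\,W_n>u)\to0.$$

Since $W_N$ and $M_N$ are independent, (4), (5) and dominated convergence give

$$e^{\theta u}\,\mathbb P(W_N+M_N>u)=\mathbb E\big(e^{\theta W_N}h(u-W_N)\big)\to K_NC. \tag{7}$$

Thus

$$K_NC\le\liminf_{u\to\infty}e^{\theta u}\,\mathbb P(\mathcal M^g>u)\le\limsup_{u\to\infty}e^{\theta u}\,\mathbb P(\mathcal M^g>u)\le K_NC+\varepsilon_N.$$

Now let $N\to\infty$. The supremum in the definition of $\varepsilon_N$ tends to $0$ $\mathbb P^*$-a.s., because $g\le0$ and $S_k\to\infty$. It is dominated by $e^{\theta D}$, which is $\mathbb P^*$-integrable by hypothesis. Hence $\varepsilon_N\to0$, and both bounds tend to $KC$. $\square$

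For Theorem 2.4 we use the variance proof of the Borel–Cantelli lemma, due to Erdős and Rényi [5].

PROOF OF THEOREM 2.4. By (5) or its arithmetic version, and because $\mathbb P(M_0>x)$ is nonincreasing, we have $c:=\inf_{x\ge0}h(x)>0$. Fix $u\ge0$ and put

$$x_k=u-g(k)\ge0,\qquad b_k=e^{-\theta x_k},\qquad A_k=\{M_k>x_k\}.$$

Then $\sum_kb_k=\infty$ and $\mathbb P(A_k)\ge cb_k$. By (2), each $A_k$ is contained in $\{\mathcal M^g>u\}$.

Let $j\le k$. The event $A=\{\max_{j\le n\le k}(S_n-S_j)>x_j\}$ is contained in $A_j$ and is independent of $A_k$. On $(A_j\setminus A)\cap A_k$, the variable $M_k$ exceeds both $x_k$ and $x_j-(S_k-S_j)$, and so it exceeds their average. Conditioning on $\mathcal F_k$ and using (4), we obtain, with $r=\phi(\theta/2)<1$,

$$\begin{aligned}
\mathbb P(A_j\cap A_k)-\mathbb P(A_j)\mathbb P(A_k)
&\le\mathbb P\Big(M_k>\frac{x_j+x_k-(S_k-S_j)}2\Big)\\
&\le\sqrt{b_jb_k}\;r^{k-j}\le\frac{b_j+b_k}2\,r^{k-j}.
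\end{aligned}$$

Let $V_n=\sum_{k\le n}\mathbf 1(A_k)$ and $s_n=\sum_{k\le n}b_k$. Summation gives $\mathbb E(V_n)\ge cs_n$ and $\operatorname{Var}(V_n)\le s_n(1+r)/(1-r)$. By Chebyshev's inequality,

$$\mathbb P(\mathcal M^g\le u)\le\mathbb P(V_n=0)\le\frac{1+r}{(1-r)c^2s_n}\to0\qquad(n\to\infty).$$

As $u$ was arbitrary, $\mathcal M^g=\infty$ a.s. Together with Theorem 2.1, this gives the equivalences. $\square$

**4. A final remark.** The nonarithmetic assumption enters the proof of Theorem 2.3 only through the limit in (7). The same proof therefore handles the arithmetic case, for which Remark 2.5 of [6] states upper and lower bounds when $g$ is general.

Suppose that $X_1$ has span $\delta$ and that $K<\infty$. Since $M_0\in\delta\mathbb Z$, we have $h(x)-p(x)\to0$ as $x\to\infty$, where

$$p(x)=C_\delta\,e^{\theta(x-\delta\lfloor x/\delta\rfloor)}$$

is bounded and $\delta$-periodic. Since $S_N\in\delta\mathbb Z$, (1) and (3) show that the expectation in (7) equals $\mathbb E^*(e^{\theta D_N}p(u-D_N))+o(1)$. Replacing $D_N$ by $D$ changes this by at most

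$$\|p\|_\infty\,\mathbb E^*(e^{\theta D};\,D\ne D_N)\le\|p\|_\infty\,\varepsilon_N.$$

Letting $u\to\infty$ and then $N\to\infty$ in (6), we conclude that

$$e^{\theta u}\,\mathbb P(\mathcal M^g>u)=\mathbb E^*\big(e^{\theta D}p(u-D)\big)+o(1).$$

When $u$ and all values of $g$ lie in $\delta\mathbb Z$, the main term is $KC_\delta$.

## REFERENCES

[1] ARAMAN, V. F. and GLYNN, P. W. (2006). Tail asymptotics for the maximum of perturbed random walk. *Ann. Appl. Probab.* **16**. arXiv:math/0610271.

[2] ASMUSSEN, S. (2003). *Applied Probability and Queues*, 2nd ed. Springer, New York.

[3] BREIMAN, L. (1965). On some limit theorems similar to the arc-sin law. *Theory Probab. Appl.* **10** 323–331.

[4] DĘBICKI, K. and KOSIŃSKI, K. M. (2016). An Erdős–Révész type law of the iterated logarithm for reflected fractional Brownian motion. arXiv:1612.09229.

[5] ERDŐS, P. and RÉNYI, A. (1959). On Cantor's series with convergent $\sum1/q_n$. *Ann. Univ. Sci. Budapest. Eötvös Sect. Math.* **2** 93–109.

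[6] HANSEN, N. R. (2006). The maximum of a random walk reflected at a general barrier. *Ann. Appl. Probab.* **16** 15–29. arXiv:math/0603208.

[7] HANSEN, N. R. (2009). The maximum of a Lévy process reflected at a general barrier. *Stochastic Process. Appl.* **119** 2336–2356. (Cited for context. We have not been able to consult its proofs.)

[8] PALMOWSKI, Z. and ŚWIĄTEK, P. (2014). A note on first passage probabilities of a Lévy process reflected at a general barrier. arXiv:1403.1025.

[9] RESNICK, S. I. and WILLEKENS, E. (1991). Moving averages with random coefficients and random coefficient autoregressive models. *Comm. Statist. Stochastic Models* **7** 511–525.
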